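\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Vreg}{V^{\mathrm{reg}}}

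\title{On the essential hyperplanes of cyclotomic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Lusztig's classification of the unipotent characters of a finite
reductive group starts from a partition of the characters of its Weyl
group into ``families''. Rouquier \cite{Ro1}, following work of Gyoja,
identified these families with the blocks of the Iwahori--Hecke algebra
over a certain localization of a polynomial ring. In this form they can
be defined for any complex reflection group $W$.

Let $K$ be the field of definition of $W$. The generic Hecke algebra
$\cH$ of $W$ is an algebra over a Laurent polynomial ring
$A=\Z_K[\bv,\bv^{-1}]$. Replacing each indeterminate $v_{\cC,j}$ by a
power $y^{n_{\cC,j}}$ of a single one, we get a \emph{cyclotomic Hecke
algebra}. Its \emph{Rouquier blocks} are its blocks over the ring
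$$\mathcal{R}_K(y):=\Z_K[y,y^{-1},(y^n-1)^{-1}_{n\geq1}].$$
They were studied by Brou\'e and Kim \cite{BK} for the infinite series
and by Malle and Rouquier \cite{MR} for exceptional groups.
Chlouveraki then proved that they depend only on the position of
$(n_{\cC,j})$ with respect to finitely many \emph{essential
hyperplanes}. This follows from the main theorem of her thesis
(\cite{Ch1}, Thm.~3.2.17; see also \cite{Ch2}): for a prime ideal $\fp$
of $\Z_K$, the $\fp$-blocks of a monomial specialization of $\cH$ are
generated by the blocks of $\cH$ at $\fp A$ and at the ideals
$\fp A+(M-1)A$, where $M$ runs over the ``$\fp$-essential'' monomials
which are sent to $1$.

\medskip
The original proof has two parts. First, the Schur elements of $\cH$ are
factorized into cyclotomic polynomials evaluated at monomials. This is
done group by group, from explicit formulas and with a computer.
Second, the specialization is split into steps which eliminate one
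variable each; the steps are reordered as needed, and idempotents are
lifted along them by means of completions.

More conceptual arguments are known for both parts. As noted in
\cite{Ch1}, the shape of the factors follows from a semisimplicity
criterion of Rouquier (\cite{Ro2}, Thm.~3.5; see also \cite{BR2},
\S8.3), which rests on the category $\mathcal{O}$ of the rational
Cherednik algebra and on its KZ functor \cite{GGOR}. Bonnaf\'e and
Rouquier \cite{BR1} and Thiel (\cite{Th}, Thms.~1.1 and 1.4) have shown,
for general families of algebras, that the blocks of a fibre are those
of the corresponding localization and that they are determined in
codimension one. Combining these theories is the most direct earlier
route to the theorem that we know.

\medskip
Here we give a short proof which needs neither the formulas nor these
theories. We keep the reduction to codimension one of \cite{BR1} and
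\cite{Th}, and we prove directly the two known facts that make it work.
\begin{itemize}
\item \emph{Blocks lift} (proposition \ref{lift}). The Cayley--Hamilton
theorem expresses the required idempotent as a quotient whose
denominator is a unit.
\item \emph{For multiplicatively independent parameters, the Hecke
algebra is $\C W$} (proposition \ref{mono}). The image of the
Knizhnik--Zamolodchikov monodromy gives rise to an entire function,
which is constant by Euler's identity. This forces the image to be the
whole of $\C W$.
\end{itemize}
Our contribution lies in these two proofs, which adapt classical ideas:
the construction of idempotents from coprime factors of a polynomial, as
over Henselian rings, and the use of Fuchs' relation between exponents
to exclude subsystems of a differential system. The connection and its
monodromy are those of \cite{BMR} and \cite{Op}, and the central element
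which appears in Euler's identity is the one which orders the category
$\mathcal{O}$ in \cite{GGOR}.

The first section contains two lemmas on Laurent polynomials and the
second deals with blocks of symmetric algebras. In the third we prove
the main result, theorem \ref{main}, for all monomial specializations at
once, and we deduce the description of the Rouquier blocks. Beyond the
standing facts needed to state the theorem (\S\ref{generic}), the
classification of complex reflection groups is never used.

\section{On Commutative Algebra}

Let $K\subset\C$ be a number field with ring of integers $\Z_K$. Let
$A:=\Z_K[x_0^{\pm1},\ldots,x_m^{\pm1}]$ and let $F$ be its field of
fractions. Since $A$ is Noetherian and integrally closed, every prime
ideal $\fP$ of $A$ satisfies
\begin{equation}\label{krull}
A_\fP=\bigcap_{\fr\subseteq\fP}A_\fr,
\end{equation}
where $\fr$ runs over the prime ideals of height $1$ contained in $\fP$
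(\cite{Bou}, Ch.~VII, \S1).

A \emph{monomial} is an element $M=\prod x_i^{a_i}$ with $a_i\in\Z$. It
is \emph{primitive} if $\gcd(a_i)=1$; it then belongs to a basis of the
group of monomials. A \emph{$K$-cyclotomic polynomial} is the minimal
polynomial over $K$ of a root of unity. It is monic with coefficients in
$\Z_K$. In the notation $\Psi(M)$, the polynomial $\Psi$ is always
$K$-cyclotomic and the monomial $M$ is always primitive.

\begin{lemma}\label{height}
Let $\fr$ be a prime ideal of $A$ of height $1$.
\begin{enumerate}
\item If $\fr\cap\Z_K\neq0$, then $\fr=(\fr\cap\Z_K)A$.
\item If $N-1\in\fr$ for a monomial $N\neq1$, then $\fr$ is of the form
$\Psi(M)A$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a non-zero prime ideal of the stated form inside
$\fr$. In the first case this is clear. In the second, write $N=M^n$
with $M$ primitive and $n\geq1$. Factorizing $X^n-1$ over $K$, we see
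that $\fr$ contains some $\Psi(M)$. After a change of basis $M=x_0$, and
$A/\Psi(M)A$ is the domain
$\Z_K[\zeta][x_1^{\pm1},\ldots,x_m^{\pm1}]$, where $\Psi(\zeta)=0$.
\end{proof}

\begin{definition}
Let $R:=\Z_K[y_1^{\pm1},\ldots,y_l^{\pm1}]$ with $l\geq0$. A morphism of
$\Z_K$-algebras $\varphi:A\to R$ is called monomial if the image of each
monomial is a monomial.
\end{definition}

The ``adapted morphisms'' and the ``cyclotomic specializations'' of
\cite{Ch1} are all monomial. We fix a monomial morphism $\varphi$ and a
prime ideal $\fp$ of $\Z_K$, and we set
$$\fn:=\mathrm{Ker}\,\varphi\ \subseteq\ \fP:=\varphi^{-1}(\fp R).$$
Thus $A_\fP\subseteq A_\fn$, and $\varphi$ extends to a morphism from
$A_\fn$ to the field of fractions $L$ of $R$.

\begin{lemma}\label{monomial}\
\begin{enumerate}
\item If $\Psi(M)\in\fP$, then $\varphi(M)=1$ and $\Psi(1)\in\fp$.
\item We have $\varphi(A_\fP)=\varphi(A_\fn)\cap R_{\fp R}$.
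\end{enumerate}
\end{lemma}

\begin{proof}
1. If $\varphi(M)\neq1$, its powers are distinct monomials. Then
$\Psi(\varphi(M))$ has a coefficient equal to $1$ and is not in $\fp R$.
So $\varphi(M)=1$, and $\Psi(1)\in\fp R\cap\Z_K=\fp$.

2. The inclusion $\subseteq$ is clear. Let $c\in\varphi(A_\fn)$ satisfy
$sc=r$ with $r,s\in R$ and $s\notin\fp R$. The ring $R$ is free over
$\varphi(A)$, which is the group ring of a subgroup of the monomials.
Taking coordinates in a basis, we get $s_ic=r_i$ with
$r_i,s_i\in\varphi(A)$, and some $s_i$ is not in $\fp R$. Hence
$c\in\varphi(A_\fP)$.
\end{proof}

\section{On Blocks}

Let $\cH$ be an $A$-algebra, free of finite rank, with a symmetrizing
form $t$, and suppose that $F\cH$ is split semisimple. For a ring
morphism $\theta$ defined on $A$, we write $\cH_\theta$ for the
corresponding specialization of $\cH$.

Let $e_\chi$ be the primitive central idempotent attached to
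$\chi\in\Irr(F\cH)$. For $I\subseteq\Irr(F\cH)$, put
$e_I:=\sum_{\chi\in I}e_\chi$. If $\fq$ is a prime ideal of $A$, then,
by definition, $I$ is a union of blocks of $A_\fq\cH$ if and only if
$e_I\in A_\fq\cH$. We shall use the following standard properties of the
Schur elements $s_\chi$ (\cite{GP}, \S\S7.2--7.3):
\begin{equation}\label{schur}
t=\sum_\chi\frac{\chi}{s_\chi},\qquad 0\neq s_\chi\in A,\qquad
\chi(\cH)\subseteq A,\qquad s_\chi e_\chi\in\cH.
\end{equation}
The next lemma is also well known.

\begin{lemma}\label{disc}
If $\theta:A\to\C$ is a ring morphism such that $\cH_\theta$ is
semisimple, then $\theta(s_\chi)\neq0$ for all $\chi$.
\end{lemma}

\begin{proof}
By (\ref{schur}), the regular character is
$\chi_{\mathrm{reg}}(h)=t(ch)$, where
$c:=\sum_\chi\chi(1)s_\chi e_\chi$. Up to a unit of $A$, the
discriminant of the form $\chi_{\mathrm{reg}}(hh')$ is therefore the
determinant of multiplication by $c$, which is
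$\prod_\chi(\chi(1)s_\chi)^{\chi(1)^2}$. On a semisimple $\C$-algebra,
this form is non-degenerate.
\end{proof}

For $h\in F\cH$, let $f_{\chi,h}\in F[X]$ be the characteristic
polynomial of $h$ in the representation with character $\chi$.
\emph{Its coefficients are polynomials over $A$ in the coordinates of
$h$} with respect to an $A$-basis of $\cH$. Indeed, take the coordinates
to be indeterminates $\mathbf{z}$. Then $f_{\chi,h}$ is a monic divisor
of the characteristic polynomial of $h$ in the regular representation.
The latter has coefficients in the integrally closed ring
$A[\mathbf{z}]$, and hence so has the former.

\begin{proposition}\label{lift}
Suppose that $e_I\in A_\fn\cH$. Then
$$\varphi(e_I)\in R_{\fp R}\cH_\varphi\iff e_I\in A_\fP\cH.$$
\end{proposition}

\begin{proof}
Only $\Rightarrow$ needs a proof, and we may assume that $e_I\neq0,1$.
Put $\bar e:=\varphi(e_I)$. By lemma \ref{monomial}(2), there exists
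$h\in A_\fP\cH$ with $\varphi(h)=\bar e$. The polynomials
$$f:=\prod_{\chi\in I}f_{\chi,h},\qquad
g:=\prod_{\chi\notin I}f_{\chi,h}$$
belong to $A_\fP[X]$. The Cayley--Hamilton theorem gives $e_If(h)=0$ and
$(1-e_I)g(h)=0$, so
\begin{equation}\label{CH}
e_I\,\bigl(f(h)+g(h)\bigr)=g(h).
\end{equation}
Since $\varphi(h)=\varphi(e_I)$, we have
$\varphi(f_{\chi,h})=\varphi(f_{\chi,e_I})$ for all $\chi$. Hence
$\varphi(f)=(X-1)^a$ and $\varphi(g)=X^b$ with $a,b\geq1$, and
$$\varphi\bigl(f(h)+g(h)\bigr)=(-1)^a(1-\bar e)+\bar e$$
has square $1$. The determinant of multiplication by $f(h)+g(h)$ is thus
sent to $\pm1$ by $\varphi$, so it is a unit of the local ring $A_\fP$.
Therefore $f(h)+g(h)$ is invertible in $A_\fP\cH$, and (\ref{CH}) gives
$e_I\in A_\fP\cH$.
\end{proof}

\section{On Hecke algebras}

\subsection{Generic Hecke algebras}\label{generic}

Let $V$ be a complex vector space and $W\subset\mathrm{GL}(V)$ a finite
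reflection group defined over $K$. The pointwise stabilizer $W_H$ of a
reflecting hyperplane $H=\mathrm{Ker}\,\alpha_H$ is cyclic. Its order
depends only on the orbit $\cC$ of $H$ and is written $e_H$ or $e_\cC$.
Let $s_H$ be its generator of determinant
$\zeta_{e_H}:=\exp(2\pi i/e_H)$.

Let $\Vreg$ be the complement of the reflecting hyperplanes and
$\widetilde V$ its universal cover. We regard the braid group $B$ as the
group of deck transformations of $\widetilde V\to\Vreg/W$. It has a
surjection $b\mapsto\bar b$ onto $W$, with kernel the pure braid group
$P$. (The other convention for composing loops replaces $B$ and the
Hecke algebra by their opposites, which does not affect the results.)

Near a point of $H$ lying on no other reflecting hyperplane, we use
coordinates $(\tau,x')\in\C\times H$ such that $\tau=\alpha_H$ and
$s_H(\tau,x')=(\zeta_{e_H}\tau,x')$. Let $D$ be a small polydisc around
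such a point and $\widetilde D$ a connected component of the preimage of
$D-H$ in $\widetilde V$. A \emph{monodromy generator around $H$} is an
element $\bs\in B$ which acts on some $\widetilde D$ by
$$(\log\tau,\,x')\mapsto(\log\tau+2\pi i/e_H,\,x').$$
The elements $\bs^{e_H}$ generate $P$, and those attached to the same
$H$ are conjugate in $P$ (\cite{BMR}, \S2).

From now on $A:=\Z_K[\bv,\bv^{-1}]$, with one indeterminate $v_{\cC,j}$
for each orbit $\cC$ and each $0\leq j<e_\cC$. Put
$u_{\cC,j}:=\zeta_{e_\cC}^j v_{\cC,j}^{|\mu(K)|}$, where $\mu(K)$ is the
group of roots of unity of $K$. The \emph{generic Hecke algebra} $\cH$
is the quotient of the group algebra $AB$ by the relations
$\prod_j(\bs-u_{\cC,j})=0$, for all monodromy generators $\bs$ around
hyperplanes $H\in\cC$. The specialization $v_{\cC,j}\mapsto1$ turns it
into $\Z_KW$. Of the hypotheses of \cite{Ch1} we need only the
following.

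\begin{assumptions}\label{ass}
The $A$-module $\cH$ is free of rank $|W|$, and $\cH$ has a symmetrizing
form $t$.
\end{assumptions}

According to the recent preprint \cite{CCPP}, they hold for every $W$.
Under these assumptions, $F\cH$ is split semisimple by a theorem of
Malle (\cite{Ma}, 5.2), and Tits' deformation theorem identifies
$\Irr(F\cH)$ with $\Irr(W)$ through $v_{\cC,j}\mapsto1$.

Let us recall why the blocks of $\cH_\varphi$ are also subsets of
$\Irr(W)$. The specialization $v_{\cC,j}\mapsto1$ is $\varphi$ followed
by $y_i\mapsto1$. So $\varphi(s_\chi)\neq0$ by lemma \ref{disc}, and
$e_\chi\in A_\fn\cH$ by (\ref{schur}). The $\varphi(e_\chi)$ are
orthogonal central idempotents of $L\cH_\varphi$, non-zero because
$\chi(e_\chi)=\chi(1)$. The center of $L\cH_\varphi$ is defined by
linear equations over $R$, whose rank cannot increase under
$y_i\mapsto1$; thus its dimension is at most $|\Irr(W)|$. The
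$\varphi(e_\chi)$ are therefore exactly the primitive central
idempotents of $L\cH_\varphi$. Consequently, for a ring $R'$ between $R$
and $L$, a set $I\subseteq\Irr(W)$ is a union of blocks of
$R'\cH_\varphi$ if and only if $\varphi(e_I)\in R'\cH_\varphi$.

\subsection{Monodromy and Schur elements}

The following statement is a special case of Rouquier's criterion.

\begin{proposition}\label{mono}
Let $\theta:A\to\C$ be a morphism of $\Z_K$-algebras such that
$\theta(N)\neq1$ for every monomial $N\neq1$. Then
$\cH_\theta\simeq\C W$.
\end{proposition}

\begin{proof}
Choose $k_{\cC,j}\in\C$ with
$\exp(-2\pi ik_{\cC,j})=\theta(v_{\cC,j})^{|\mu(K)|}$ and let $\Gamma$
be their $\Q$-span. By hypothesis, no non-trivial integral combination
of the $k_{\cC,j}$ is an integer. Hence
\begin{equation}\label{gamma}
\Gamma\cap\Z=\{0\}.
\end{equation}
For $H\in\cC$, let $a_H\in\C W_H$ be the element which acts by
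$e_\cC k_{\cC,j}$ where $s_H$ acts by $\zeta_{e_\cC}^j$. We have
$wa_Hw^{-1}=a_{wH}$, so $z:=\sum_Ha_H$ is central in $\C W$. In the
representation with character $\chi$, it acts by
$\sum_H\chi(a_H)/\chi(1)$. Thus the $a_H$ and $z$ act diagonalizably on
$\C W$ by left multiplication, with eigenvalues in $\Gamma$.

\medskip\noindent
\emph{Step 1: the monodromy morphism.} We recall the construction of
\cite{BMR}, \S4. The closed form
$$\omega:=\sum_Ha_H\,\frac{d\alpha_H}{\alpha_H}$$
is integrable, that is, $\omega\wedge\omega=0$ (\emph{loc.\ cit.}; this
is Kohno's criterion, the sum of the $a_H$ over the hyperplanes
containing a given subspace commuting with each of its terms). Fix
$\tilde x_0\in\widetilde V$ and let $Y:\widetilde V\to(\C W)^\times$ be
the solution of $dY=\omega Y$ with $Y(\tilde x_0)=1$. Since
$w^*\omega=w\omega w^{-1}$, the function $\bar b^{-1}Y(bx)$ is another
solution for every $b\in B$. So there is a group morphism
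$\rho:B\to(\C W)^\times$ such that
\begin{equation}\label{rho}
Y(bx)=\bar b\,Y(x)\,\rho(b)^{-1}.
\end{equation}

On a polydisc $D$ as in \S\ref{generic}, we have
$\tau\partial_\tau Y=\bigl(a_H+\sum_{n\geq1}r_n(x')\tau^n\bigr)Y$.
By (\ref{gamma}), the operator $n-\mathrm{ad}\,a_H$ is invertible on
$\C W$ for all $n\geq1$. Frobenius' method (\cite{CL}, Ch.~4) then gives
a unique solution of this equation of the form $U\tau^{a_H}$, with
$U=\sum U_n(x')\tau^n$ holomorphic on $D$ and $U_0=1$: the coefficients
are given by $(n-\mathrm{ad}\,a_H)U_n=\sum_{j<n}r_{n-j}U_j$, and the
usual majorants are uniform in $x'$. Hence, on $\widetilde D$,
\begin{equation}\label{local}
Y=U(\tau,x')\,\tau^{a_H}\,g(x'),
\end{equation}
with $g$ holomorphic and invertible. By uniqueness,
$U(\zeta_{e_H}\tau,x')=s_HU(\tau,x')s_H^{-1}$. For the monodromy
generator $\bs$ attached to $\widetilde D$, comparing (\ref{rho}) and
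(\ref{local}) now yields
$$\rho(\bs)=g^{-1}\,s_H\exp(-2\pi i\,a_H/e_H)\,g.$$
This element is diagonalizable with eigenvalues $\theta(u_{\cC,j})$, so
$\rho$ induces a morphism $\cH_\theta\to\C W$. Let $S$ be its image. As
$\dim\cH_\theta=|W|$, it remains to show that $S=\C W$.

\medskip\noindent
\emph{Step 2: the subspace $Y(x)S$ does not depend on $x$.} Let
$d:=\dim S$ and let $\sigma$ span the line $\bigwedge^dS$ of
$E:=\bigwedge^d\C W$. Left multiplication induces an action of the group
$(\C W)^\times$ on $E$, and an action $a\mapsto\hat a$ of its Lie
algebra $\C W$. The operators $\hat a_H$ and $\hat z$ are again
diagonalizable with eigenvalues in $\Gamma$. The function
$\eta(x):=Y(x)\cdot\sigma$ spans $\bigwedge^d(Y(x)S)$ and satisfies
$d\eta=\hat\omega\eta$.

Since $\rho(b)S=S$, relation (\ref{rho}) shows that
$\eta(bx)=\varepsilon(b)\eta(x)$ for $b\in P$, where
$\varepsilon:P\to\C^\times$ is a character. Its value $\varepsilon_H$ at
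$\bs^{e_H}$ depends only on $H$. On $\widetilde D$, formula
(\ref{local}) reads $\eta=U\cdot\tau^{\hat a_H}(g\cdot\sigma)$, and so
$$\exp(2\pi i\,\hat a_H)(g\cdot\sigma)=\varepsilon_H\,(g\cdot\sigma).$$
By (\ref{gamma}), the map $\lambda\mapsto\exp(2\pi i\lambda)$ is
injective on $\Gamma$. Thus $g(x')\cdot\sigma$ is an eigenvector of
$\hat a_H$, whose eigenvalue is the unique $\lambda_H\in\Gamma$ with
$\exp(2\pi i\lambda_H)=\varepsilon_H$. We obtain
$\eta=\tau^{\lambda_H}\,(Ug)\cdot\sigma$ on $\widetilde D$.

It follows that
$$G:=\eta\,\prod_H\alpha_H^{-\lambda_H}$$
is invariant under the generators $\bs^{e_H}$ of $P$, so it is a
function on $\Vreg$, and that it extends holomorphically to every $D$.
The remaining points of $V$ have codimension at least $2$, so $G$ is an
entire function $V\to E$ by Hartogs' theorem. The derivative of $G$
along the Euler vector field is $(\hat z-\sum_H\lambda_H)G$. Its
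homogeneous component $G_n$ of degree $n$ therefore satisfies
$$n\,G_n=\Bigl(\hat z-\sum_H\lambda_H\Bigr)G_n.$$
If $G_n\neq0$, then $n\in\Gamma$, and $n=0$ by (\ref{gamma}). Hence $G$
is constant, and so is the line $\C\eta(x)$. This means that
$Y(x)S=Y(\tilde x_0)S=S$ for all $x\in\widetilde V$.

Finally, (\ref{rho}) gives $\bar b=Y(b\tilde x_0)\rho(b)\in S$ for all
$b\in B$. Thus $S=\C W$.
\end{proof}

\begin{corollary}\label{factor}
Let $\fr$ be a prime ideal of $A$ of height $1$ such that
$\fr\cap\Z_K=0$. If $\fr$ contains a Schur element, then $\fr$ is of the
form $\Psi(M)A$. Consequently, every $s_\chi$ is the product of an
element of $\Z_K$, a monomial and factors of the form $\Psi(M)$.
\end{corollary}

\begin{proof}
The field of fractions of $A/\fr$ is finitely generated over $K$, so it
has a $K$-embedding into $\C$. This gives $\theta:A\to\C$ with kernel
$\fr$. By lemma \ref{disc}, $\cH_\theta$ is not semisimple. By
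proposition \ref{mono}, $\fr$ contains $N-1$ for some monomial $N\neq1$,
and lemma \ref{height}(2) applies.

Now divide $s_\chi$ in $A$ by elements $\Psi(M)$ for as long as
possible. The quotient lies in no prime ideal of height $1$ of
$K[\bv,\bv^{-1}]$. It is thus a unit of that ring, that is, a scalar
multiple of a monomial.
\end{proof}

\subsection{Essential monomials and blocks}

\begin{definition}[\cite{Ch1}]
A primitive monomial $M$ is $\fp$-essential for $W$ if some Schur
element has a factor $\Psi(M)$ with $\Psi(1)\in\fp$.
\end{definition}

The ideal $\Psi(M)A$ determines $M$ up to inversion, so there are
finitely many such monomials. For any primitive $M$, the ideal
$\fq_M:=\fp A+(M-1)A$ is prime, the quotient being a Laurent polynomial
ring over $\Z_K/\fp$. We write $\chi\sim_\fq\psi$ when $\chi$ and $\psi$
lie in the same block of $A_\fq\cH$. We can now prove Chlouveraki's
theorem.

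\begin{theorem}\label{main}
Let $\varphi:A\to R$ be a monomial morphism, let $\fp$ be a prime ideal
of $\Z_K$, and set
$$\cQ:=\{\fp A\}\cup\{\fq_M\mid M\text{ is $\fp$-essential for $W$ and }
\varphi(M)=1\}.$$
For $\chi,\psi\in\Irr(W)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\chi$ and $\psi$ lie in the same block of
$R_{\fp R}\cH_\varphi$;
\item[(ii)] there is a chain
$\chi=\chi_0\sim_{\fq_1}\chi_1\sim_{\fq_2}\cdots\sim_{\fq_n}\chi_n=\psi$
with $\chi_i\in\Irr(W)$ and $\fq_i\in\cQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are equivalence relations. Let $I\subseteq\Irr(W)$. By
proposition \ref{lift}, $I$ is a union of classes for (i) if and only if
$e_I\in A_\fP\cH$, where $\fP=\varphi^{-1}(\fp R)$. It is a union of
classes for (ii) if and only if $e_I\in A_\fq\cH$ for all $\fq\in\cQ$.
Every $\fq\in\cQ$ is contained in $\fP$, so the first property implies
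the second.

Conversely, suppose that $e_I\in A_\fq\cH$ for all $\fq\in\cQ$. By
(\ref{krull}), it suffices to show that $e_I\in A_\fr\cH$ for every
prime ideal $\fr\subseteq\fP$ of height $1$. If $\fr$ contains no Schur
element, this follows from (\ref{schur}). Otherwise there are two cases.
\begin{itemize}
\item If $\fr\cap\Z_K\neq0$, then $\fr\subseteq\fp A$, by lemma
\ref{height}(1) and because $\fP\cap\Z_K=\fp$.
\item If $\fr\cap\Z_K=0$, then corollary \ref{factor} gives
$\fr=\Psi(M)A$, where $\Psi(M)$ divides a Schur element. By lemma
\ref{monomial}(1), $\varphi(M)=1$ and $\Psi(1)\in\fp$. Hence
$\fq_M\in\cQ$ and $\fr\subseteq\fq_M$.
\end{itemize}
In both cases $\fr\subseteq\fq$ for some $\fq\in\cQ$, and
$e_I\in A_\fq\cH\subseteq A_\fr\cH$.
\end{proof}

\begin{remark}
The same proof applies if we add to $\cQ$ any prime ideals contained in
$\fP$, for instance further ideals $\fq_M$ with $\varphi(M)=1$.
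\end{remark}

\subsection{Rouquier blocks}

A monomial $M=\prod v_{\cC,j}^{a_{\cC,j}}$ is \emph{essential} if it is
$\fp$-essential for some $\fp$. The corresponding \emph{essential
hyperplane} has equation $\sum a_{\cC,j}t_{\cC,j}=0$. The partition
\emph{generated} by a family of partitions is their finest common
coarsening. Let $\mathcal{B}_0$ (resp.\ $\mathcal{B}_M$) be the
partition of $\Irr(W)$ generated by the blocks of $A_{\fp A}\cH$ (resp.\
of $A_{\fp A+(M-1)A}\cH$), as $\fp$ runs over the prime ideals of
$\Z_K$.

\begin{corollary}
Let $\phi:v_{\cC,j}\mapsto y^{n_{\cC,j}}$ with $n_{\cC,j}\in\Z$. The
partition of $\Irr(W)$ into Rouquier blocks of $\cH_\phi$ is generated
by $\mathcal{B}_0$ and by the $\mathcal{B}_M$ for the essential
monomials $M$ with $\phi(M)=1$. In particular, it depends only on the
set of essential hyperplanes containing $(n_{\cC,j})$.
\end{corollary}

\begin{proof}
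Let $R:=\Z_K[y,y^{-1}]$. We have $\mathcal{R}_K(y)\subseteq R_{\fp R}$
for all $\fp$. By (\ref{schur}) and corollary \ref{factor}, each
coordinate of $\phi(e_I)$ can be written $f/g$, where $f\in K[y,y^{-1}]$
and $g$ is a product of polynomials $y^n-1$. If $f/g$ lies in every
$R_{\fp R}$, then so does $f$. Gauss' lemma then gives $f\in R$, so
$f/g\in\mathcal{R}_K(y)$. Thus $I$ is a union of Rouquier blocks if and
only if it is a union of blocks of $R_{\fp R}\cH_\phi$ for all $\fp$. We
conclude by theorem \ref{main} and the remark following it.
\end{proof}

\begin{example}
Let $W$ have order $2$ and let $K=\Q$, so that
$\cH=A[T]/((T-v_0^2)(T+v_1^2))$. For the form with $t(1)=1$ and
$t(T)=0$, the Schur elements are $1+M^{\pm2}$, where $M=v_0v_1^{-1}$.
This monomial is $2$-essential, and $t_0=t_1$ is the only essential
hyperplane. Accordingly, the idempotent $(T+v_1^2)/(v_0^2+v_1^2)$
specializes to an element of $\mathcal{R}_\Q(y)\cH_\phi$ exactly when
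$n_0\neq n_1$.
\end{example}

\end{document}
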